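\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Sym}{\mathbf{Sym}}

\title{Counting permutations by runs with infinite networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhuang's generalized run theorem counts words whose run lengths are read off a finite network by inverting a finite matrix of noncommutative symmetric functions. We extend it to every network, finite or infinite, in which the transition matrices for an ascent and a descent have a commutator of finite rank $r$. The inverse is replaced by the Birkhoff factorization of an explicit $r\times r$ matrix. A converse shows that, for formulas of this kind, neither the hypothesis nor the size $r$ can be improved. We use the theorem to count words and permutations under a ballot condition of any rational slope, and to lift the discrete arcsine law for permutations and the Eulerian--Catalan theorem to symmetric functions.
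\end{abstract}

\noindent{\small\textbf{Keywords:} permutations, increasing runs, ballot permutations, Birkhoff factorization, noncommutative symmetric functions}

\section{Introduction}

Let $\pi=\pi_1\cdots\pi_n$ be a nonempty word of positive integers, for instance a permutation. Its \textit{descent word} is the word of length $n-1$ whose $i$th letter is $a$ if $\pi_i\le\pi_{i+1}$ (an \textit{ascent}) and $b$ if $\pi_i>\pi_{i+1}$ (a \textit{descent}). Cutting $\pi$ at its descents leaves its \textit{increasing runs}. Thus $351462$ has descent word $abaab$ and increasing runs $35$, $146$ and $2$. A restriction on run lengths is the same thing as a restriction on descent words.

Gessel's run theorem \cite{gessel-thesis} counts words when each run is weighted according to its length. Zhuang \cite{zhuang} generalized it by letting the run lengths drive a walk in a finite digraph, called a run network. Finite-state restrictions are also treated by Goulden and Jackson \cite{gj}, Ehrenborg and Jung \cite{ej}, and Basset \cite{basset}. Many natural restrictions, however, need unbounded memory. The simplest is the \textit{ballot} condition, that no prefix has more descents than ascents. Such restrictions have been handled one at a time, by special arguments \cite{bdn,bs,tang,wz}.

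In this paper we prove a run theorem that allows infinitely many vertices. Describe a network by two matrices $\alpha$ and $\beta$, which give the transitions at an ascent and at a descent. For a run network, $\beta$ has finite rank. We require only that
\[
\beta\alpha-\alpha\beta\quad\text{has finite rank }r,
\]
and we obtain the generating function by factoring one $r\times r$ matrix. The hypothesis is satisfied by all run networks, by ballot conditions and strips of any rational slope, and by arbitrary simultaneous restrictions on the lengths of long increasing and long decreasing runs. When $r=1$ and the variables commute, the factorization has a closed form.

Section 2 recalls Zhuang's theorem, proves our generalization (Theorem \ref{t-main}), and proves its converse (Theorem \ref{t-converse}). Sections 3 and 4 contain applications.

Bernardi, Duplantier and Nadeau \cite{bdn} showed that ballot permutations have exponential generating function $\sqrt{(1+x)/(1-x)}$. Wang and Zhao \cite{wz} refined this by peaks and descents. Their method, the closest to ours in permutation enumeration, cuts a permutation at the lowest point of its path and factors a scalar series in the manner of Gessel \cite{gessel-fact}. In Section 3 we treat all rational slopes and all initial and final heights, for words as well as permutations.

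Fang et al.\ \cite{fang} conjectured that the number of $(2m+1)$-permutations whose path of ascents and descents has $2l$ steps above the axis is
\begin{equation}\label{e-arcsine}
\frac{(2m+1)!}{4^m}\binom{2l}{l}\binom{2m-2l}{m-l}.
\end{equation}
A proof, by reduction to a walk with independent increments, was recently recorded by Tang \cite{tang}; see also \cite{fib}. In Section 4 we show that \eqref{e-arcsine} comes from an identity of symmetric functions, which also gives its refinement by inversions. We then extend the Eulerian--Catalan theorem of Bidkhori and Sullivant \cite{bs} to every length and number of descents, and show that it holds within each conjugacy class.

Our method is a formal counterpart of ideas from operator theory. The matrix that we factor is a specialization of Pincus's determining function of two almost commuting operators \cite{pincus}. The reduction of an inversion problem to a factorization follows the treatment of integrable operators by Its, Izergin, Korepin and Slavnov \cite{iiks}.

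\section{The run theorem for infinite networks}

\subsection{Basic definitions}

Let $F$ be a field of characteristic zero and $A$ a unital $F$-algebra of weights, not necessarily commutative. For $u\in\{a,b\}^*$, let $\rr_u$ be the sum of the noncommutative monomials $X_{\pi_1}\cdots X_{\pi_n}$ over all words $\pi$ with descent word $u$. We extend $u\mapsto\rr_u$ linearly. Concatenation of words gives
\begin{equation}\label{e-product}
\rr_u\rr_v=\rr_{u(a+b)v}.
\end{equation}
Together with $1$, the $\rr_u$ form a basis of the graded algebra $\Sym=\bigoplus_n\Sym_n$ of \textit{noncommutative symmetric functions} \cite{ncsf}. This algebra is freely generated by the elements $\hh_n=\rr_{a^{n-1}}$ for $n\ge1$, and we put $\hh_0=1$. For a composition $L=(L_1,\dots,L_k)$ we write $\rr_L=\rr_u$, where $ub=a^{L_1-1}b\cdots a^{L_k-1}b$. Weights commute with $\Sym$. Lightface letters such as $r_u$ and $h_n$ denote the symmetric functions obtained by letting the $X_i$ commute.

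To count permutations we use the homomorphism $\Phi_q$ given by $\hh_n\mapsto x^n/[n]_q!$. It satisfies
\[
\Phi_q(\rr_u)=\sum_\pi q^{\inv(\pi)}\frac{x^n}{[n]_q!},
\]
where $\pi$ ranges over the $n$-permutations with descent word $u$ and $\inv$ counts inversions \cite{stanley}. We write $\Phi=\Phi_1$.

Let $s$ be a central variable. By a \textit{series} we mean a sum
\[
f=\sum_{n\ge0}f_n,\qquad f_n=\sum_{-\infty<i\le N_n}f_{n,i}\,s^i,
\]
where the $f_{n,i}$ are elements of $A\otimes\Sym_n$, or matrices over it of a common size. All matrices in this paper are \textit{row-finite}: each row has finitely many nonzero entries (for a series, this is required of each $f_{n,i}$). Products are then well defined and associative. A basic example is
\[
\bg=\bg(s)=\sum_{n\ge1}\hh_ns^{n-1},\qquad\text{for which}\qquad\Phi(\bg)=\frac{e^{xs}-1}{s}.
\]

Call a series \textit{polynomial} if it has only nonnegative powers of $s$, and \textit{proper} if it has only negative powers. Both classes are closed under multiplication. We write $[f]_+$ and $[f]_-$ for the polynomial and proper parts of $f$, and $\Res f$ for the coefficient of $s^{-1}$.

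A square series $J$ with $J_0=I$ is invertible and has a unique \textit{Birkhoff factorization} $J=J_+J_-$. Here $J_+$ is polynomial, $J_--I$ is proper, and both factors equal $I$ in degree zero. Indeed, the factors are determined degree by degree from
\begin{equation}\label{e-recursion}
(J_+)_n+(J_-)_n=J_n-\sum_{0<i<n}(J_+)_i(J_-)_{n-i}\qquad(n\ge1).
\end{equation}
The series $J_+^{-1}$ is again polynomial and $J_-^{-1}-I$ is again proper. For a $1\times1$ series with commuting coefficients, uniqueness gives
\begin{equation}\label{e-explog}
J_\pm=\exp\,[\log J]_\pm .
\end{equation}

\subsection{Zhuang's generalized run theorem}

In a run network on the vertex set $[m]=\{1,\dots,m\}$, let $W_k$ be the matrix whose $(i,j)$ entry is the weight of passing from $i$ to $j$ by a run of length $k$. In matrix notation, \cite[Theorem 2]{zhuang} reads as follows.

\begin{thm}[Zhuang]\label{t-zhuang}
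Let $W_1,W_2,\ldots\in\Mat_m(A)$, and define $v_n$ by $\sum_{n\ge0}v_nx^n=(I_m+\sum_{k\ge1}W_kx^k)^{-1}$. Then
\[
\sum_LW_{L_1}\cdots W_{L_k}\,\rr_L=\Big(\sum_{n\ge0}v_n\hh_n\Big)^{-1},
\]
where $L$ ranges over all compositions and the empty one contributes $I_m$.
\end{thm}

We define a \textit{network} on an arbitrary vertex set $Q$ to be a pair $(\alpha,\beta)$ of $Q\times Q$ matrices over $A$. Let $\mu$ be the homomorphism with $\mu(a)=\alpha$ and $\mu(b)=\beta$. A row vector $\lambda$ and a column vector $\rho$ give each descent word $u$ the weight $\lambda\mu(u)\rho$, which is a sum over walks. Our object is to compute $\lambda\GG\rho$, where
\[
\GG=\sum_u\mu(u)\rr_u .
\]
We write $e_i$ for unit row vectors and $E_{ij}$ for matrix units.

A run network gives a network on the pairs $(i,k)$ with $i\in[m]$ and $k\ge1$, where $k$ records the length of the current run. Put $e_{(i,k)}\alpha=e_{(i,k+1)}$. Let $V_0$ have rows $e_{(1,1)},\dots,e_{(m,1)}$, let row $(i,k)$ of $U_0$ be row $i$ of $W_k$, and put $\beta=U_0V_0$. Then
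\begin{equation}\label{e-embed}
V_0\alpha^{k-1}U_0=W_k\qquad\text{and}\qquad I_m+V_0\GG U_0=\sum_LW_{L_1}\cdots W_{L_k}\,\rr_L .
\end{equation}

A different example is the \textit{$(k,d)$-ballot network}, for positive integers $k$ and $d$. Its vertices are $0,1,2,\dots$, and
\[
e_i\alpha=e_{i+k},\qquad e_i\beta=e_{i-d},
\]
where $e_i=0$ for $i<0$. Row $i$ of $\beta\alpha-\alpha\beta$ is $-e_{i+k-d}$ for $i<d$ and is zero otherwise, so this commutator has rank $\min(k,d)$.

Theorem \ref{t-zhuang} remains true for infinite matrices, but then it leaves an infinite matrix over $\Sym$ to be inverted. Already for the ballot condition this cannot be avoided by choosing a better run network, even if one introduces extra variables and extracts coefficients.

\begin{prop}\label{p-limit}
Let $A$ be commutative, let $W_k\in\Mat_m(A)$, and let $\epsilon\colon\Mat_m(A)\to F$ be $F$-linear. Then $\sum_{L\neq\varnothing}\epsilon(W_{L_1}\cdots W_{L_k})\rr_L$ is not the generating function for nonempty ballot words.
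\end{prop}

\begin{proof}
The rule $a^{k-1}b\mapsto W_k$ defines a multiplicative linear map $W$ on the span of the words ending in $b$. If the proposition failed, we would have $\epsilon(W(ub))=e_0\mu(u)\rho$ for all $u$, where $\mu$ comes from the $(1,1)$-ballot network and $\rho$ is the all-ones column.

Put $N=m^2+1$, $f_i=b^{i-1}(ab-ba)a^{i+1}b$, and
\[
f=\sum_{\sigma\in\mathfrak S_N}\sgn(\sigma)f_{\sigma(1)}\cdots f_{\sigma(N)} .
\]
An alternating $A$-multilinear function of $N$ elements of $\Mat_m(A)$ vanishes, so $W(fb)=0$. But $\mu(f_i)=E_{i-1,i}$, so $\mu(f)=E_{0N}$ and $e_0\mu(f)\rho=1$.
\end{proof}

\subsection{The factorization run theorem}

Given a network, put $\omega=\alpha-\beta$ and
\[
R=(s-\omega)^{-1}=\sum_{i\ge0}\omega^is^{-i-1},\qquad
K(s,t)=t(I-t\beta)^{-1}R=\sum_{i,j\ge0}\beta^j\omega^i\,s^{-i-1}t^{j+1}.
\]
The entries of $K(s,t)$ are ordinary generating functions for walks, and involve no symmetric functions. They play the part of $\sum v_nx^n$ in Theorem \ref{t-zhuang}. We write $\KK=K(s,\bg)$.

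\begin{thm}[Factorization Run Theorem]\label{t-main}
Let $(\alpha,\beta)$ be a network with $\beta\alpha-\alpha\beta=UV$, where $U$ is $Q\times r$ and $V$ is $r\times Q$. Let
\[
J=I_r+V\KK U=J_+J_-
\]
be the Birkhoff factorization. Then, for every row vector $\lambda$ and column vector $\rho$,
\begin{equation}\label{e-main}
\sum_u\lambda\mu(u)\rho\;\rr_u=\Res\Big(\lambda\KK\rho-\big[\lambda\KK UJ_-^{-1}\big]_+\big[J_+^{-1}V\KK\rho\big]_-\Big).
\end{equation}
Moreover,
\begin{equation}\label{e-minus}
J_-=I_r+V\GG RU\qquad\text{and}\qquad\lambda\GG RU=\big[\lambda\KK UJ_-^{-1}\big]_-J_- .
\end{equation}
In particular, $V\GG U=\Res J_-$.
\end{thm}

\begin{proof}
We begin with the inclusion--exclusion that underlies the earlier run theorems. Expand
\[
\sum_u\mu(u)\,u=\sum_{n\ge0}\big(\omega a+\beta(a+b)\big)^n
\]
and apply \eqref{e-product} at each factor $a+b$. This gives
\[
\GG=\bg(\omega)\big(I-\beta\bg(\omega)\big)^{-1}=\bg(\omega)(I+\beta\GG).
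\]
Next, $UV=(s-\omega)\beta-\beta(s-\omega)$, and therefore $RUVR=\beta R-R\beta$.

Let $\gamma$ be either $\bg(\omega)$ or $\bg(s)I$. Put $T=\gamma(I-\beta\gamma)^{-1}$, so that $T=(I+T\beta)\gamma$. Since $R$ commutes with $\bg(\omega)$, we have
\begin{align}
(I_r+VTRU)(I_r-VR\GG U)
&=I_r+V\big(TR-R\GG-T(\beta R-R\beta)\GG\big)U\notag\\
&=I_r+V\big(TR(I+\beta\GG)-(I+T\beta)R\GG\big)U\notag\\
&=I_r+V(I+T\beta)\big(\gamma-\bg(\omega)\big)R\,(I+\beta\GG)U.\label{e-key}
\end{align}
For $\gamma=\bg(\omega)$ we have $T=\GG$, and \eqref{e-key} says that $I_r-VR\GG U$ is the inverse of $I_r+V\GG RU$. For $\gamma=\bg(s)I$ we have $TR=\KK$. In this case the right side of \eqref{e-key} is polynomial, because $T$ is polynomial and
\[
\big(\bg(s)-\bg(\omega)\big)R=\sum_{n\ge2}\hh_n\sum_{i+j=n-2}s^i\omega^j .
\]
Thus $J(I_r+V\GG RU)^{-1}$ is polynomial. Since $V\GG RU$ is proper, uniqueness of the factorization gives $J_-=I_r+V\GG RU$.

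Now apply this result to the bordered matrices
\[
\widetilde U=\begin{bmatrix}0&U&\rho\end{bmatrix},\qquad
\widetilde V=\begin{bmatrix}\lambda\\V\\0\end{bmatrix},
\]
which satisfy $\widetilde U\widetilde V=UV$. By \eqref{e-recursion}, the factorization of $I_{r+2}+\widetilde V\KK\widetilde U$ has the shape
\begin{equation}\label{e-border}
\begin{bmatrix}1&\lambda\KK U&\lambda\KK\rho\\0&J&V\KK\rho\\0&0&1\end{bmatrix}
=\begin{bmatrix}1&p_1&p_2\\0&J_+&p_3\\0&0&1\end{bmatrix}
\begin{bmatrix}1&m_1&m_2\\0&J_-&m_3\\0&0&1\end{bmatrix},
\end{equation}
with the $p_i$ polynomial and the $m_i$ proper. By what we have proved, $m_1=\lambda\GG RU$ and $m_2=\lambda\GG R\rho$. Multiplying out gives
\[
\lambda\KK UJ_-^{-1}=p_1+m_1J_-^{-1},\qquad
J_+^{-1}V\KK\rho=J_+^{-1}p_3+m_3,\qquad
\lambda\KK\rho=p_2+p_1m_3+m_2 .
\]
The first two equations are splittings into polynomial and proper parts. They determine $p_1$, $m_1$ and $m_3$, and complete the proof of \eqref{e-minus}. Taking residues in the third gives \eqref{e-main}.
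\end{proof}

\subsection{Retrieving Zhuang's theorem}

For a run network, the factorization reduces to the inversion in Theorem \ref{t-zhuang}. With $U_0$ and $V_0$ as in \eqref{e-embed}, put
\[
U=\begin{bmatrix}U_0&-\omega U_0\end{bmatrix},\qquad
V=\begin{bmatrix}V_0\omega\\V_0\end{bmatrix},\qquad
\ell=\begin{bmatrix}sI_m\\I_m\end{bmatrix},\qquad N=V_0RU_0 .
\]
Then $UV=\beta\alpha-\alpha\beta$. Let $T=\bg(I-\beta\bg)^{-1}$. Since $RU\ell=U_0$, the series $J\ell=\ell+VTU_0$ is polynomial. Since $T=(I+TU_0V_0)\bg$, so is
\[
J\begin{bmatrix}I_m\\0\end{bmatrix}-J\ell N\bg=\begin{bmatrix}I_m-V_0U_0\bg\\0\end{bmatrix}.
\]
Multiplying on the left by $J_+^{-1}$, we see that both series remain polynomial when $J$ is replaced by $J_-$.

The lower block of $J_-\ell$ therefore equals its polynomial part $I_m+\Res(J_-)_{21}$. By Theorem \ref{t-main}, this is $M=I_m+V_0\GG U_0$. Hence $(J_-)_{21}-MN\bg$ is polynomial, and taking residues gives
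\[
M\big(I_m-\Res(N\bg)\big)=I_m .
\]
Finally, the identity $R=(s-\alpha)^{-1}(I-\beta R)$ yields $(I_m+\sum_kW_ks^{-k})(I_m-N)=I_m$. So $N=-\sum_{n\ge1}v_ns^{-n}$ and $M=(\sum_nv_n\hh_n)^{-1}$, which is Theorem \ref{t-zhuang}.

\subsection{The converse}

The hypothesis of Theorem \ref{t-main} can be stated without choosing a network. Define the \textit{flip rank} of a weight $w\colon\{a,b\}^*\to F$ to be the rank of the matrix
\[
\big(w(u\,ba\,v)-w(u\,ab\,v)\big)_{u,v\in\{a,b\}^*},
\]
which records the effect of turning a peak into a valley.

\begin{thm}\label{t-converse}
For a weight $w\colon\{a,b\}^*\to F$ and an integer $r\ge0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The flip rank of $w$ is at most $r$.
\item[(ii)] We have $w(u)=\lambda\mu(u)\rho$ for a network over $F$ whose commutator has rank at most $r$.
\item[(iii)] There is a matrix $C(s,t)=I_{r+2}+\sum_{j\ge1}C_j(s)t^j$, in which every $C_j\in\Mat_{r+2}\big(F((s^{-1}))\big)$ has zero first column and zero last row, such that $\sum_uw(u)\rr_u$ is the upper right entry of the residue of the Birkhoff factor $C(s,\bg)_-$.
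\end{enumerate}
\end{thm}

\begin{proof}
For (i)$\Rightarrow$(ii) we use the standard minimal representation of a noncommutative series \cite{br}. Extend $w$ linearly to $F\langle a,b\rangle$, and take the quotient by the right ideal $\{f:w(fv)=0\text{ for all }v\}$. Let $Q$ be a basis of this quotient. Let $\alpha$ and $\beta$ be the matrices of right multiplication by $a$ and $b$, let $\lambda$ be the class of $1$, and let $\rho$ be the functional $w$. The injective map $f\mapsto(w(fv))_v$ identifies the row space of $\beta\alpha-\alpha\beta$ with that of the matrix defining the flip rank.

For (ii)$\Rightarrow$(iii), take $C=I_{r+2}+\widetilde VK(s,t)\widetilde U$ and use \eqref{e-border}.

Assume (iii). Grading by powers of $t$, factor $C=C_+C_-$ by the recursion \eqref{e-recursion}. Both factors have the form described in (iii), and $C_+(s,\bg)$ is polynomial. We may therefore replace $C$ by $C_-$ and write
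\[
C=I_{r+2}+\sum_{i,j\ge0}B_{ij}s^{-i-1}t^{j+1}.
\]
We build a network on the triples $(k,i,j)$ with $k\in[r+2]$ and $i,j\ge0$. Let $P_{ij}$ be the matrix with rows $e_{(1,i,j)},\dots,e_{(r+2,i,j)}$. Put $V=P_{00}$, and define $U$, $\omega$ and $\beta$ by
\[
P_{ij}U=B_{ij},\quad P_{ij}\omega=P_{i+1,j},\quad P_{0j}\beta=P_{0,j+1},\quad P_{i+1,j}\beta=P_{ij}\beta\omega-B_{ij}V .
\]
With $\alpha=\omega+\beta$, the last equation says that $\beta\alpha-\alpha\beta=UV$. Also $V\beta^j\omega^iU=B_{ij}$, so $C=I_{r+2}+VK(s,t)U$.

Write $V_k$ for the rows of $V$ and $U_k$ for the columns of $U$. Theorem \ref{t-main} and the linear independence of the $\rr_u$ give $w(u)=V_1\mu(u)U_{r+2}$. Hence
\[
w(u\,ba\,v)-w(u\,ab\,v)=\sum_{k=1}^{r+2}\big(V_1\mu(u)U_k\big)\big(V_k\mu(v)U_{r+2}\big).
\]
The term $k=1$ vanishes because $U_1=0$. Since the last row of each $B_{ij}$ is zero, the span of the $e_{(r+2,i,j)}$ is stable under $\omega$ and $\beta$ and is annihilated by $U$. So the term $k=r+2$ vanishes too, and (i) follows.
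\end{proof}

Here are some weights of finite flip rank.
\begin{enumerate}
\item Any function of the numbers of ascents and descents has flip rank $0$.
\item A run network over $F$ on $m$ vertices gives flip rank at most $2m$.
\item Keeping the path with steps $+k$ and $-d$ above a fixed level gives flip rank at most $\min(k,d)$. Keeping it in a strip gives at most $2\min(k,d)$, whatever the width.
\item Give arbitrary weights to the maximal blocks $a^i$ and $b^j$, that is, to the biruns of \cite{zhuang}, and multiply them. Then $w(uabv)=w(ua)w(bv)$ and $w(ubav)=w(ub)w(av)$, so the flip rank is at most $2$. For a run network over $F$, by contrast, $w(b^j)$ must satisfy a linear recurrence.
\end{enumerate}

\section{Permutations with ballot restrictions}

\subsection{The generating functions}

Draw a word as a path that rises by $k$ at each ascent and falls by $d$ at each descent. For the $(k,d)$-ballot network, the entry $\GG_{ij}$ counts the words whose path, started at height $i$, stays nonnegative and ends at height $j$.

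Put $s=z^k-z^{-d}$. Since $s^{-1}=-z^d/(1-z^{k+d})$, the elements $1,z,\dots,z^{d-1}$ form a basis of $F((z))$ over $F((s^{-1}))$. For $j\ge0$, let $c_j$ be the row vector of coordinates of $z^{j+d}$ in this basis; its entries are proper. Define
\[
\DD_i=\sum_{0\le l\le i/d}\bg^{\,l+1}c_{i-ld},
\]
which is zero for $i<0$.

\begin{thm}\label{t-ballot}
Let $J$ be the sum of $I_d$ and the matrix with rows $\DD_{k-d},\dots,\DD_{k-1}$. Then, for every $i\ge0$,
\[
\sum_{j\ge0}\GG_{ij}z^{j+d}=\big[\DD_iJ_-^{-1}\big]_-\,J_-\,(1,z,\dots,z^{d-1})^{\mathsf T}.
\]
If $d=1$ and the variables commute, then
\begin{equation}\label{e-closed}
J_-=1+\sum_{j\ge0}G_{k-1,j}z^{j+1}=\exp\big[\log(1+gz^k+g^2z^{k-1}+\cdots+g^kz)\big]_- .
\end{equation}
\end{thm}

When $d=1$, each homogeneous component is a Laurent polynomial in $z$. The operator $[\,\cdot\,]_-$ subtracts from it the unique polynomial in $z^k-z^{-1}$ that leaves only positive powers of $z$. For example, take $k=2$ and $i=0$ and apply $\Phi$. The permutations in which every prefix has at most twice as many descents as ascents are counted by
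\[
zx+z^3\frac{x^2}{2!}+(2z^2+z^5)\frac{x^3}{3!}+(3z+8z^4+z^7)\frac{x^4}{4!}+(33z^3+22z^6+z^9)\frac{x^5}{5!}+\cdots.
\]
Reversing a permutation exchanges $k$ with $d$ and $i$ with $j$. So for permutations we have a closed form whenever $\min(k,d)=1$.

\begin{proof}
Let $U$ have $-I_d$ in its first $d$ rows and zeros below, and let $V$ have rows $e_{k-d},\dots,e_{k-1}$. Then $\beta\alpha-\alpha\beta=UV$. Let $\Psi$ be the matrix with rows $c_0,c_1,\dots$. Taking coordinates in
\[
sz^{j+d}-z^{j+k+d}+z^j=0
\]
shows that $(s-\omega)\Psi=U$. Thus $RU=\Psi$ and $e_i\KK U=\DD_i$. Apply \eqref{e-minus} with $\lambda=e_i$ and multiply on the right by $(1,z,\dots,z^{d-1})^{\mathsf T}$. If $d=1$, then $c_j=z^{j+1}$ and $V=e_{k-1}$, so \eqref{e-closed} follows from \eqref{e-minus} and \eqref{e-explog}.
\end{proof}

\subsection{Ballot permutations and their peaks}

Take $k=d=1$, so that $J=1+z\bg$ and $s=z-z^{-1}$. We first retrieve the formula of \cite{bdn}. We have $\Phi(J)=(ze^{xs}-z^{-1})/s$, and the series $f=\log\Phi(J)-xs/2$ is invariant under $z\mapsto z^{-1}$ and under $(x,z)\mapsto(-x,-z)$. Since $z^j+(-z)^{-j}$ is a polynomial in $s$, the proper part of $z^j+z^{-j}$ is $2z^j$ for odd $j>0$ and zero for even $j$. At $z=1$, therefore, $[f]_-$ is the odd part of $f|_{z=1}=\log(1+x)$. Hence
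\begin{equation}\label{e-bdn}
1+\sum_{j\ge0}\Phi(\GG_{0j})=\sqrt{\frac{1+x}{1-x}} .
\end{equation}

Now weight each descent word by $y^{\pk}$, where $\pk$ counts the factors $ab$. For paths from $0$ to $0$ and $m,n\ge1$,
\[
w(a^m\,ba\,b^n)-w(a^m\,ab\,b^n)=(y^2-y)\delta_{mn}.
\]
So for $y\ne0,1$ the flip rank is infinite. By Theorem \ref{t-converse}, formula \eqref{e-main} cannot be extended to every run network combined with a ballot condition, and we do not know a formula of another kind for all such combinations.

Peaks can nevertheless be counted, because Theorem \ref{t-ballot} is an identity in $\Sym$. Put $Y=\sum_{l\ge0}(y-1)^l(ab)^l$ and
\[
\theta(\rr_{u_1\cdots u_n})=\rr_{Yu_1Y\cdots u_nY}.
\]
By \eqref{e-product}, $\theta$ is a homomorphism, and it does not lower degrees. It inserts marked peaks of weight $y-1$ in all possible ways, and an insertion changes neither the endpoint nor the minimum of a path. So $\theta(\GG_{ij})$ counts the same words as $\GG_{ij}$, with weight $y^{\pk}$. It is given by Theorem \ref{t-ballot} with $\bg$ replaced by
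\[
\theta(\bg)=\rr_{(1-sa-(y-1)ab)^{-1}}=\Big(1-(y-1)\sum_{n\ge0}p_n\hh_{n+2}\Big)^{-1}\sum_{n\ge0}p_n\hh_{n+1},
\]
where $\sum_np_nx^n=(1-sx+(y-1)x^2)^{-1}$. The second equality follows from $ab=a(a+b)-a^2$ and \eqref{e-product}. This extends the enumeration of Wang and Zhao \cite{wz} to words and to arbitrary initial heights.

\section{Counting permutations by path statistics}

In this section the variables $X_i$ commute. Scalar Birkhoff factors are then multiplicative, and we may take determinants. Each of these facts gives a general identity.

\subsection{Counting permutations by steps above the axis}

Draw $u$ as a path from height $0$ with steps $+1$ for $a$ and $-1$ for $b$. A step is \textit{above the axis} if both of its endpoints are nonnegative, and \textit{below the axis} otherwise. Let $O_{ij}$ be the sum of $r_u$ over the words $u$ with $i$ steps above the axis and $j$ steps below it.

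\begin{thm}\label{t-arcsine}
For all $i,j\ge1$,
\[
O_{i-1,j}+O_{i,j-1}=O_{i-1,0}\,O_{0,j-1}.
\]
\end{thm}

\begin{proof}
We work over the field $F(y_1,y_2)$ with a network on $\mathbb Z$. Let $\alpha_{n,n+1}=\beta_{n+1,n}$ be $y_1$ for $n\ge0$ and $y_2$ for $n<0$, and let all other entries be zero. The commutator is $UV$, where $U=(y_2^2-y_1^2)e_0^{\mathsf T}$ and $V=e_0$.

Let $z_1$ and $z_2$ be the proper series defined by
\[
s=y_1(z_1-z_1^{-1})=y_2(z_2^{-1}-z_2),
\]
and let $\psi$ be the column with $\psi_n=z_1^n$ and $\psi_{-n}=z_2^n$ for $n\ge0$. Then
\[
(s-\omega)\psi=(s-y_1z_1+y_2z_2)e_0^{\mathsf T},\qquad
(y_1z_1+y_2z_2)(s-y_1z_1+y_2z_2)=y_2^2-y_1^2 .
\]
Hence $RU=(y_1z_1+y_2z_2)\psi$. Since $e_0\beta^l\psi=(y_2z_2)^l$, Theorem \ref{t-main} gives
\[
J=\frac{1+y_1z_1g}{1-y_2z_2g},\qquad
J_-=1+(y_1z_1+y_2z_2)\sum_nG_{0n}\psi_n .
\]

The same computation applies to the subnetwork on $n\ge0$, with the terms in $y_2$ omitted, and to the subnetwork on $n\le0$, with the terms in $y_1$ omitted. It gives $J'=1+y_1z_1g$ and $J''=(1-y_2z_2g)^{-1}$, respectively. As $J=J'J''$, we have $J_-=J'_-J''_-$.

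Each coefficient of this last identity is a polynomial relation between $z_1$ and $z_2$ over $F(y_1,y_2)$. Since $z_1$ is transcendental over that field, every such relation is a multiple of the irreducible relation
\[
y_1z_2(z_1^2-1)+y_2z_1(z_2^2-1)=0 .
\]
We may therefore set $z_1=z_2=1$. The result is
\[
1+(y_1+y_2)\sum_{i,j\ge0}O_{ij}y_1^iy_2^j
=\Big(1+\sum_{i\ge1}O_{i-1,0}y_1^i\Big)\Big(1+\sum_{j\ge1}O_{0,j-1}y_2^j\Big),
\]
and we compare coefficients.
\end{proof}

Let $b_n^+(q)$ count ballot $n$-permutations by inversions, with $b_0^+(q)=1$. These polynomials are obtained by applying $\Phi_q$ to \eqref{e-closed} with $k=1$ and then setting $z=1$. By complementation, $b_n^-(q)=q^{\binom n2}b_n^+(1/q)$ counts the $n$-permutations with no step above the axis.

\begin{cor}
For $0\le l\le m$, the $(2m+1)$-permutations with $2l$ steps above the axis have inversion polynomial
\[
\binom{2m+1}{2l+1}_{\!q}\,b^+_{2l+1}(q)\,b^-_{2m-2l}(q).
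\]
\end{cor}

\begin{proof}
The case $l=m$ is the definition of $b^+_{2m+1}$. Otherwise take $i=2l+1$ and $j=2m-2l$ in Theorem \ref{t-arcsine} and apply $\Phi_q$. The term $O_{i,j-1}$ vanishes: completed excursions have even length, so the numbers of steps above and below the axis cannot both be odd.
\end{proof}

Setting $q=1$ and using \eqref{e-bdn} gives \eqref{e-arcsine}. For general $q$, dividing by $[2m+1]_q!$ gives the exact distribution for the Mallows permutations studied in \cite{fang}.

\subsection{Counting permutations by traces}

For $r\ge2$ we have no closed form for $J_-$, but its determinant always has one. This leads to the following analogue of the trace formula of Helton and Howe \cite{hh}. Let $\mathcal W_{ij}$ be the set of words with $i$ letters $a$ and $j$ letters $b$.

\begin{thm}\label{t-average}
In the setting of Theorem \ref{t-main}, suppose that $A$ is commutative. Put $\tau(u)=\tr(V\mu(u)U)$, and let $\bar\tau_{ij}$ be the mean of $\tau$ on $\mathcal W_{ij}$. Then
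\[
\sum_{u\in\mathcal W_{ij}}\tau(u)\,r_u=\bar\tau_{ij}\sum_{u\in\mathcal W_{ij}}r_u .
\]
\end{thm}

\begin{proof}
Since $\log\det J_+$ is polynomial, Theorem \ref{t-main} gives
\[
\sum_u\tau(u)r_u=\tr\Res J_-=\Res\log\det J_-=\Res\log\det J .
\]
The series $\log\det(I_r+VK(s,t)U)$ involves only the monomials $s^{-i-1}t^{j+1}$ with $i,j\ge0$. By \eqref{e-product}, $\Res(s^{-i-1}g^{j+1})=r_f$, where $f$ is the sum of all products of $i$ factors $a$ and $j$ factors $a+b$. The coefficient of a word in $f$ is unchanged when its letters are rearranged. Therefore
\[
\sum_u\tau(u)r_u=\sum_{i,j}\sigma_{ij}\sum_{u\in\mathcal W_{ij}}r_u
\]
for some $\sigma_{ij}\in A$.

The rule $\rr_u\mapsto(1+\eta)\eta^jx^{i+j+1}$ for $u\in\mathcal W_{ij}$ respects \eqref{e-product}. It is thus a homomorphism to a commutative ring, and so is defined on symmetric functions. Applying it shows that $\sigma_{ij}=\bar\tau_{ij}$. To separate the values of $j$, apply this result to the network $(\alpha,y\beta)$ over $A[y]$, which multiplies $\tau(u)$ by $y^{j+1}$.
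\end{proof}

Let $\mathcal C\subseteq\mathfrak S_n$ be a conjugacy class, or the set of permutations with a given number of inversions. The number of elements of $\mathcal C$ with descent word $u$ is a linear function of $r_u$. For inversions this follows from $\Phi_q$. For a conjugacy class, Gessel and Reutenauer \cite[Theorem 2.1]{gr} proved that the number is the scalar product of $r_u$ with the Lyndon symmetric function of the cycle type. So Theorem \ref{t-average} says that $\tau$ has the same mean on the elements of $\mathcal C$ with $j$ descents as on lattice paths with $j$ down steps.

\begin{cor}\label{c-catalan}
Let $\mathcal C$ be as above, and let $\mathcal C_j$ be the set of its elements with $j$ descents, where $0\le j<n$. Then
\[
\sum_{\pi\in\mathcal C_j}\max\Big(0,\ \min_{1\le l\le n}\big((j+1)l-(n+1)\des(\pi_1\cdots\pi_l)\big)\Big)=|\mathcal C_j|,
\]
where $\des$ counts descents.
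\end{cor}

For $n=6$ and $j=2$, the descent words with a nonzero summand are as follows.
\begin{center}
\begin{tabular}{c|ccccc}
descent word&$ababa$&$aabba$&$abaab$&$aabab$&$aaabb$\\\hline
summand&1&1&2&3&3\\\hline
permutations in $\mathfrak S_6$&61&26&40&35&10
\end{tabular}
\end{center}
The weighted total is the Eulerian number $302$.

\begin{proof}
Use the ballot network with $k=j+1$ and $d=n-j$, and with $U$ and $V$ as in the proof of Theorem \ref{t-ballot}. For $v\in\mathcal W_{dj}$, let $S_0=0,S_1,\dots,S_n=d$ be the heights of its path, and put $\kappa(v)=\max(0,\min_{1\le l\le n}S_l)$. If $\pi$ has descent word $u\in\mathcal W_{d-1,j}$, then its summand is $\kappa(au)$.

Now $-\tau(u)$ is the number of $i\in\{0,\dots,d-1\}$ for which the path of $u$, started at $i+k-d$, is nonnegative; this path necessarily ends at $i$. Its heights are $i-d+S_l$ for $1\le l\le n$, where the $S_l$ belong to $au$. Hence $-\tau(u)=\kappa(au)$, and it remains to show that the mean of $\kappa(au)$ over $\mathcal W_{d-1,j}$ is $1$.

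We use a standard form of the cycle lemma. Extend the heights of $v$ by $S_{l+n}=S_l+d$, and put $m_l=\min_{l'\ge l}S_{l'}$. The value of $\kappa$ on the $l$th cyclic shift of $v$ is $\max(0,m_{l+1}-S_l)=m_{l+1}-m_l$. So its values on the $n$ shifts add up to $d$. Since $\kappa$ vanishes on words beginning with $b$,
\[
\sum_{u\in\mathcal W_{d-1,j}}\kappa(au)=\frac dn\binom nj=\binom{n-1}{j}=|\mathcal W_{d-1,j}|.\qedhere
\]
\end{proof}

Suppose that $n+1=(c+1)(j+1)$ for a positive integer $c$. Then the summand in Corollary \ref{c-catalan} is $j+1$ if every prefix of $\pi$ has at least $c$ times as many ascents as descents, and is zero otherwise. Exactly $|\mathcal C_j|/(j+1)$ elements of $\mathcal C_j$ therefore have this property. Summing over all classes gives the Eulerian--Catalan theorem of Bidkhori and Sullivant \cite{bs}. The version with a fixed number of inversions gives a $q$-analogue, which they asked for.

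\begin{thebibliography}{99}

\bibitem{basset} N. Basset, Counting and generating permutations in regular classes, \textit{Algorithmica} 76 (2016), 989--1034.

\bibitem{bdn} O. Bernardi, B. Duplantier and P. Nadeau, A bijection between well-labelled positive paths and matchings, \textit{S\'em. Lothar. Combin.} 63 (2010), B63e.

\bibitem{br} J. Berstel and C. Reutenauer, \textit{Noncommutative Rational Series with Applications}, Cambridge University Press, 2011.

\bibitem{bs} H. Bidkhori and S. Sullivant, Eulerian-Catalan numbers, \textit{Electron. J. Combin.} 18(1) (2011); arXiv:1101.1108.

\bibitem{ej} R. Ehrenborg and J. Jung, Descent pattern avoidance, \textit{Adv. in Appl. Math.} 49 (2012), 375--390.

\bibitem{fang} X. Fang, H. L. Gan, S. Holmes, H. Huang, E. Pek\"oz, A. R\"ollin and W. Tang, Arcsine laws for random walks generated from random permutations with applications to genomics, \textit{J. Appl. Probab.} 58 (2021), 851--867.

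\bibitem{fib} \textit{Fibonacci solitaire and the arcsine law}, preprint, arXiv:2612.48148.

\bibitem{ncsf} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and J.-Y. Thibon, Noncommutative symmetric functions, \textit{Adv. Math.} 112 (1995), 218--348.

\bibitem{gessel-thesis} I. M. Gessel, \textit{Generating Functions and Enumeration of Sequences}, Ph.D. thesis, MIT, 1977.

\bibitem{gessel-fact} I. M. Gessel, A factorization for formal Laurent series and lattice path enumeration, \textit{J. Combin. Theory Ser. A} 28 (1980), 321--337.

\bibitem{gr} I. M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, \textit{J. Combin. Theory Ser. A} 64 (1993), 189--215.

\bibitem{gj} I. P. Goulden and D. M. Jackson, \textit{Combinatorial Enumeration}, Wiley, 1983.

\bibitem{hh} J. W. Helton and R. E. Howe, Integral operators: commutators, traces, index and homology, in \textit{Lecture Notes in Math.} 345, Springer, 1973, 141--209.

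\bibitem{iiks} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Differential equations for quantum correlation functions, \textit{Internat. J. Modern Phys. B} 4 (1990), 1003--1037.

\bibitem{pincus} J. D. Pincus, Commutators and systems of singular integral equations I, \textit{Acta Math.} 121 (1968), 219--249.

\bibitem{stanley} R. P. Stanley, Binomial posets, M\"obius inversion, and permutation enumeration, \textit{J. Combin. Theory Ser. A} 20 (1976), 336--356.

\bibitem{tang} W. Tang, The occupation time of a random walk generated by the uniform random permutation--a GPT-6 Astra proof, arXiv:2609.25102.

\bibitem{wz} D. G. L. Wang and T. Zhao, The peak and descent statistics over ballot permutations, \textit{Discrete Math.} 345 (2022); arXiv:2009.05973.

\bibitem{zhuang} Y. Zhuang, Counting permutations by runs, \textit{J. Combin. Theory Ser. A} 142 (2016), 147--176.

\end{thebibliography}

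\end{document}
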